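\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Om}{\Omega}
\newcommand{\wl}{\mbox{Weak\/$L^1$}}
\newcommand{\ol}{\overline}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Truncations and the envelopes of Weak\/$L^1$]{Truncations and the envelopes of Weak\/$L^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be the normed envelope of \wl\ on $[0,1]$, and let $\ol W$ be its completion. Leung proved that $W$ has a sublattice which is isometrically lattice isomorphic to $\ol W$. We give a short proof of a stronger statement: $W$ and the Banach lattice $\ell^\infty(\ell^\infty(L^1))/c_0(\ell^\infty(L^1))$ each contain a lattice isometric copy of the other. Both embeddings are explicit truncations, and one scalar inequality accounts for the linearity of both. Leung's embedding of rearrangement invariant spaces into $W$ then follows from Fatou's lemma.
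\end{abstract}

\maketitle

A real measurable function $f$ on a probability space $(\Om,\Sigma,\mu)$ belongs to $\wl(\mu)$ when
\[ q(f)=\sup_{c>0}c\,\mu\{|f|>c\}=\sup_{c>0}c\,\mu\{|f|\geq c\}<\infty . \]
Write $\rho$ for the gauge of the convex hull of $\{q\leq 1\}$. Multiplication by a function of modulus at most $1$ maps this hull into itself, so $\rho$ is a lattice seminorm and $N=\{\rho=0\}$ is a lattice ideal. Cwikel and Fefferman \cite{CF1,CF2} proved that, for non-atomic $\mu$ and $f\in\wl(\mu)$,
\begin{equation}\label{CF}
\rho(f)=\lim_{n\to\infty}\ \sup_{\substack{a,b>0\\ b/a>n}}\ \frac{1}{\ln(b/a)}\int_{a\leq|f|\leq b}|f|\,d\mu .
\end{equation}
When $\mu$ is Lebesgue measure on $[0,1]$, or is isomorphic to it, the normed lattice $(\wl(\mu)/N,\rho)$ is denoted by $W$ and its completion by $\ol W$. These are the normed and Banach envelopes of \wl.

The sublattices of $\ol W$ were studied by Peck and Talagrand \cite{PT} and by Lotz and Peck \cite{LP}. The latter authors found in $\ol W$ lattice isometric copies of certain sublattices of $\ell^\infty(L^1)$, and hence of all separable Banach lattices. Leung \cite[Theorem 5]{L} showed that $W$ contains a lattice isometric copy of $\ol W$ itself. His proof passes through a sublattice of
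\[ G=\ell^\infty(\ell^\infty(L^1))/c_0(\ell^\infty(L^1)) \]
obtained by imposing $L^\infty$ bounds on the coordinates. In this note we embed the whole of $G$ into $W$. Since $G$ is complete and contains a copy of $W$, Leung's theorem follows. We also recover his theorem on rearrangement invariant spaces \cite[Theorem 7]{L}. Formula \eqref{CF}, which is the starting point of \cite{L} as well, is the only result about \wl\ that we quote.

Several ingredients come from earlier work. The use of functions $g(t)/s$ of two variables, placed at separated heights, is taken from \cite{L}, which builds on \cite{LP}. The map from $W$ into $G$ is that of \cite[Theorem 4]{L} with different cut points, and the near linearity of truncations goes back to Kupka and Peck \cite[Key Lemma 2.3]{KP}. The new step is to use truncation for the map from $G$ into $W$ too. In \cite{L}, the function $g(t)/s$ is restricted to sets chosen in advance. This keeps the construction linear, but the sets have to be fitted to dense families of step functions, and the heights have to be controlled by the $L^\infty$ bounds. We instead keep $g(t)/s$ where its own modulus lies in a prescribed interval. The norm can then be computed directly, and the resulting failure of additivity lies in $N$.

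Throughout, an \emph{embedding} is a linear isometry which preserves the lattice operations, and $L^1=L^1[0,1]$. An element of $X=\ell^\infty(\ell^\infty(L^1))$ is a bounded family $g=(g_{ij})$ in $L^1$. It is convenient to take $i\in\N=\{1,2,\dots\}$ and $j\in\Z$. If $Q:X\to G$ is the quotient map, then
\[ \|Qg\|=\limsup_{i\to\infty}\,\sup_j\|g_{ij}\|_1 . \]
Being the quotient of a Banach lattice by a closed ideal, $G$ is a Banach lattice. The letters $I$ and $J$ denote compact intervals in $\R$, and $|I|$ is the length of $I$.

\section{The spaces $G$, $W$ and $\ol W$}

For $I=[\ln a,\ln b]$ and $x\in\R$, put
\[ [x]_I=\begin{cases} x&\text{if } a\leq|x|\leq b,\\ 0&\text{otherwise,}\end{cases} \]
and put $[x]_\emptyset=0$. Then $|[x]_I|=[\,|x|\,]_I$ and $[[x]_I]_J=[x]_{I\cap J}$. We apply these truncations to functions pointwise, so that \eqref{CF} becomes
\begin{equation}\label{rho}
\rho(f)=\lim_{n\to\infty}\ \sup_{|I|>n}\frac{\|[f]_I\|_1}{|I|}.
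\end{equation}

\begin{lem}\label{add}
Let $I=[\ln a,\ln b]$, let $x,y\in\R$, and set $z=|x|+|y|$. Then
\[ \bigl|[x+y]_I-[x]_I-[y]_I\bigr|\leq 3a\chi_{\{z\geq a\}}+3b\chi_{\{z\geq b\}} . \]
\end{lem}

\begin{proof}
If $z<a$, the three truncations vanish. If $a\leq z<b$, truncation changes each of $x+y$, $x$, $y$ by at most $a$. If $z\geq b$, use the fact that each truncation has modulus at most $b$.
\end{proof}

The next lemma is the test for membership in \wl. It replaces the appeal made in \cite{L} to \cite[Lemma 1]{LP}.

\begin{lem}\label{weak}
Every measurable function $f$ satisfies
\[ \tfrac12\, q(f)\leq\sup_{|I|=1}\|[f]_I\|_1\leq e\,q(f). \]
\end{lem}

\begin{proof}
Let $c>0$. For $I=[\ln c,1+\ln c]$ we have $\|[f]_I\|_1\leq ec\,\mu\{|f|\geq c\}\leq e\,q(f)$. If $K$ denotes the supremum, then $\mu\{e^nc\leq|f|\leq e^{n+1}c\}\leq K/(e^nc)$. Summing over $n\geq0$ gives $c\,\mu\{|f|\geq c\}\leq 2K$.
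\end{proof}

We shall never need to check homogeneity. Suppose that $T$ is an additive map from a real vector space with a seminorm $p$ into a normed space, and that $\|Tx\|=p(x)$ for all $x$. Then $T$ is linear over the rationals, so $\|T(\alpha x)-rTx\|=|\alpha-r|\,p(x)$ for real $\alpha$ and rational $r$. Letting $r\to\alpha$ shows that $T$ is linear.

We now construct the map from $G$ into $W$. Let $\Om$ be the disjoint union of the rectangles $\Om_k=(0,2^{-k}]\times[0,1]$, $k\in\N$, each with its own coordinates $(s,t)$, and let $\mu$ be area. This measure space is isomorphic to $[0,1]$, so we may realize $W$ on it. Choose a sequence $(i(k),j(k))_{k\in\N}$ which visits every point of $\N\times\Z$ infinitely often. Replacing $i(k)$ by $\min\{i(k),k\}$ preserves this property, so we may assume that $i(k)\leq k$. The intervals
\[ V_k=[k^2,\,k^2+i(k)] \]
are then pairwise disjoint. For $m\geq 1$, the distance from $V_k$ to $V_{k+m}$ is at least $(k+m)^2-k^2-k\geq m^2$. Hence
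\begin{equation}\label{count}
\text{an interval $I$ meets at most $1+\sqrt{|I|}$ of the intervals $V_k$.}
\end{equation}
For $g\in X$, abbreviate $g_{i(k),j(k)}$ to $g_k$, and define a function $Sg$ on $\Om$ by
\[ Sg(s,t)=\Bigl[\frac{g_k(t)}{s}\Bigr]_{V_k},\qquad (s,t)\in\Om_k . \]

\begin{prop}\label{normS}
For every $g\in X$, we have $Sg\in\wl(\mu)$ and $\rho(Sg)=\|Qg\|$.
\end{prop}

\begin{proof}
Let $J=[\ln a,\ln b]$ and $x\in\R$. For $s>0$, the number $[x/s]_J$ equals $x/s$ if $|x|/b\leq s\leq|x|/a$, and is $0$ otherwise. Therefore, for $\delta>0$,
\begin{equation}\label{key}
\int_0^\delta\bigl|[x/s]_J\bigr|\,ds\leq|x|\,|J|,\quad\text{with equality if } |x|\leq\delta a .
\end{equation}

Fix $m\in\N$, and let $C=\sup_{i,j}\|g_{ij}\|_1$ and $C_m=\sup_{i>m}\sup_j\|g_{ij}\|_1$. Apply \eqref{key} on $\Om_k$ with $x=g_k(t)$ and $J=I\cap V_k$, and integrate in $t$. This gives the first inequality in
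\[ \|[Sg]_I\|_1\leq\sum_k\|g_k\|_1\,|I\cap V_k|\leq C_m|I|+Cm\bigl(1+\sqrt{|I|}\bigr). \]
For the second, the terms with $i(k)>m$ total at most $C_m|I|$ because the $V_k$ are disjoint. Each remaining term is at most $Cm$, and \eqref{count} bounds the number of non-zero ones. Thus $Sg\in\wl(\mu)$ by Lemma \ref{weak}, and $\rho(Sg)\leq C_m$ by \eqref{rho}. Letting $m\to\infty$, we obtain $\rho(Sg)\leq\|Qg\|$.

The case of equality in \eqref{key}, with $J=V_k$ and $\delta=2^{-k}$, gives
\[ \frac{\|[Sg]_{V_k}\|_1}{|V_k|}\geq\int_{|g_k|\leq 2^{-k}e^{k^2}}|g_k(t)|\,dt . \]
Fix $(i,j)$, and let $k\to\infty$ through the indices with $(i(k),j(k))=(i,j)$. For these, $|V_k|=i$ and $g_k=g_{ij}$. Since $2^{-k}e^{k^2}\to\infty$, we get
\[ \sup_{|I|=i}\frac{\|[Sg]_I\|_1}{|I|}\geq\|g_{ij}\|_1 . \]
Take the supremum over $j$ and the upper limit in $i$. By \eqref{rho}, $\rho(Sg)\geq\|Qg\|$.
\end{proof}

\begin{thm}\label{GtoW}
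The formula $Qg\mapsto Sg+N$ defines an embedding of $G$ into $W$.
\end{thm}

\begin{proof}
We have $|Sg|=S|g|$ and $\rho(Sg)=\|Qg\|$, so it is enough to prove that $S$ is additive modulo $N$. Let $g,g'\in X$, and put $C=\sup_k(\|g_k\|_1+\|g'_k\|_1)$. Write $V_k=[\ln a_k,\ln b_k]$, and define functions $z,u,v$ on $\Om$ by setting, on $\Om_k$,
\[ z(s,t)=\frac{|g_k(t)|+|g'_k(t)|}{s},\qquad u=a_k\chi_{\{z\geq a_k\}},\qquad v=b_k\chi_{\{z\geq b_k\}} . \]
By Lemma \ref{add},
\[ |S(g+g')-Sg-Sg'|\leq 3u+3v . \]
On $\Om_k$, and for $c>0$, the condition $z\geq c$ means $s\leq(|g_k(t)|+|g'_k(t)|)/c$, so it defines a set of measure at most $C/c$. Hence $\int_{\Om_k}u\,d\mu\leq C$. Moreover, $[u]_I$ vanishes on $\Om_k$ unless $I$ meets $V_k$. It follows from \eqref{count} that
\[ \|[u]_I\|_1\leq C\bigl(1+\sqrt{|I|}\bigr)\quad\text{for all } I . \]
By Lemma \ref{weak} and \eqref{rho}, $u\in N$. The same argument gives $v\in N$. Since $N$ is an ideal, it contains $S(g+g')-Sg-Sg'$.
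\end{proof}

The embedding in the other direction is essentially \cite[Theorem 4]{L}. Lemma \ref{add} supplies its linearity.

\begin{thm}\label{WtoG}
There is an embedding of $W$ into $G$.
\end{thm}

\begin{proof}
This time, realize $W$ on $[0,1]$. For $f\in\wl$, set
\[ (Tf)_{ij}=\frac1i\,[f]_{[j,j+i]},\qquad i\in\N,\ j\in\Z . \]
Covering $[j,j+i]$ by $i$ unit intervals, we see from Lemma \ref{weak} that $\|(Tf)_{ij}\|_1\leq e\,q(f)$. Thus $Tf\in X$, and clearly $|Tf|=T|f|$. Formula \eqref{rho} gives $\|QTf\|\leq\rho(f)$. It also gives the reverse inequality, since every interval $I$ of positive length lies in some $[j,j+i]$ with $|I|\leq i\leq|I|+2$. Finally, integrating the inequality of Lemma \ref{add} yields
\[ \bigl\|\bigl(T(f+f')-Tf-Tf'\bigr)_{ij}\bigr\|_1\leq\frac6i\,q(|f|+|f'|) \]
for $f,f'\in\wl$. Hence $QT$ is additive, and so linear. The required embedding is $f+N\mapsto QTf$.
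\end{proof}

\begin{thm}\label{main}
Each of the spaces $G$, $W$ and $\ol W$ embeds into the other two. In particular, $W$ has a sublattice which is isometrically lattice isomorphic to $\ol W$.
\end{thm}

\begin{proof}
Since $G$ is complete and the lattice operations are continuous, the embedding of Theorem \ref{WtoG} extends to an embedding of $\ol W$ into $G$. Together with Theorem \ref{GtoW}, this gives a cycle of embeddings $W\to\ol W\to G\to W$.
\end{proof}

\section{Rearrangement invariant function spaces}

The families $(g_{ij})$ which do not depend on $i$ give a copy of $\ell^\infty(L^1)$ in $G$. By Theorem \ref{GtoW}, all of $\ell^\infty(L^1)$ therefore embeds into $W$. This makes the uniform integrability estimates in the proof of \cite[Theorem 7]{L} unnecessary. What remains is to find countably many norming functions, as in \cite[Lemma 6]{L}, and this does not require rearrangement invariance.

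Let $\nu$ be Lebesgue measure on $[0,1]$ or $[0,\infty)$, or counting measure on $\N$. Let $E$ be a normed lattice of $\nu$-measurable functions, with the pointwise operations and with functions equal almost everywhere identified. Say that $E$ is \emph{normed by integrals} if there is a non-empty set $B$ of measurable functions with values in $[0,\infty)$ such that
\[ \|f\|=\sup_{h\in B}\int|f|h\,d\nu\quad\text{for all } f\in E . \]
A rearrangement invariant space in the sense of \cite[\S 2.a]{LT} has this property by definition, $B$ being the positive part of the unit ball of its associate space.

\begin{lem}\label{countable}
If $E$ is normed by integrals, there is a sequence $(h_j)$ in $B$ such that $\|f\|=\sup_j\int|f|h_j\,d\nu$ for all $f\in E$.
\end{lem}

\begin{proof}
Let $\nu'$ be a probability measure equivalent to $\nu$. Since $L^1(\nu')$ is separable, we can choose $(h_j)$ in $B$ so that the functions $h_j/(1+h_j)$ are $L^1(\nu')$-dense in $\{h/(1+h):h\in B\}$. Each $h\in B$ is then the almost everywhere limit of a sequence drawn from $(h_j)$. By Fatou's lemma, $\int|f|h\,d\nu\leq\sup_j\int|f|h_j\,d\nu$.
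\end{proof}

\begin{thm}
Every space $E$ which is normed by integrals embeds into $W$. In particular, this holds for all rearrangement invariant spaces on $[0,1]$, $[0,\infty)$ or $\N$.
\end{thm}

\begin{proof}
By Lemma \ref{countable}, $f\mapsto(fh_j)_j$ embeds $E$ into $\ell^\infty(L^1(\nu))$. The space $L^1(\nu)$ embeds into $L^1$, by a change of variable in the case of $[0,\infty)$ and by disjoint normalized indicator functions in the case of $\N$. Thus $E$ embeds into $\ell^\infty(L^1)$, and hence into $W$.
\end{proof}

\end{document}
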